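\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Area}{Area}

\begin{document}
\title{A short proof of the Willmore inequality for M\"obius bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bernstein and Ketover, the least Willmore energy of a M\"obius band in $\Sph^3$ spanning a great circle is attained by an embedded minimal M\"obius band of Morse index two. Their argument rests on a separate min-max theory based on harmonic replacement. We give a short, self-contained proof. The min-max step becomes a single convex averaging of linear variations, and all the compactness comes from one elementary estimate in the plane.
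\end{abstract}

\maketitle

\section{Introduction}

Fix the great circle $C=\{w=0\}$ in $\Sph^3=\{(z,w)\in\mathbb{C}^2:|z|^2+|w|^2=1\}$. A map from a compact surface with one boundary circle \emph{spans} $C$ if it sends that circle to $C$ with degree $\pm1$. The hemispheres are the spanning surfaces of least area. A non-orientable minimal example is Lawson's M\"obius band \cite{Lawson},
\[
(t,\theta)\mapsto(\sin t\,e^{i\theta},\cos t\,e^{2i\theta}),\qquad |t|\le\pi/2,\quad 0\le\theta\le\pi .
\]
By the Cauchy--Schwarz inequality its area satisfies
\begin{equation}\label{lawson}
\pi\int_{-\pi/2}^{\pi/2}(\sin^2t+4\cos^2t)^{1/2}\,dt\le\pi^2\sqrt{5/2}<6\pi .
\end{equation}

Write $\M$ for the set of branched minimal immersions of the M\"obius band $M$ that span $C$. Let $m_0$ be the infimum of their areas, and let $\M^*$ be the set of those with area $m_0$. The purpose of this note is to give a simpler proof of the following theorems of J.~Bernstein and D.~Ketover \cite{BK}.

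\begin{thm}\label{main}
The set $\M^*$ is non-empty. Each of its elements is embedded, and has Morse index $2$ and Euler number $\pm2$.
\end{thm}

The index refers to variations that fix $C$. The Euler number is the number of turns that the conormal makes around $C$.

Since $C$ is a geodesic, the Willmore energy of a surface spanning it has no boundary term:
\[
\W(\Sigma)=\int_\Sigma\big(1+\tfrac14|\mathbf H|^2\big)\,dA .
\]
For $v$ in the open unit ball $B^4$, the \emph{dilation}
\[
F_v(x)=\lambda_v(x)(x-v)-v,\qquad \lambda_v(x)=\frac{1-|v|^2}{|x-v|^2},
\]
is a conformal diffeomorphism of $\Sph^3$ with conformal factor $\lambda_v$ and inverse $F_{-v}$. It preserves $C$ exactly when $v$ lies in the disk $D=B^4\cap\{w=0\}$.

\begin{thm}\label{willmore}
Every $C^2$-immersed M\"obius band $\Sigma$ spanning $C$ satisfies $\W(\Sigma)\ge m_0$. Equality holds if and only if $\Sigma=F_v(\Gamma)$ for some $\Gamma\in\M^*$ and $v\in D$.
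\end{thm}

Consequently $\W\ge 2m_0$ for a Klein bottle formed by such a band and its reflection across $C$. The same argument bounds the conformal volume $\V_c(\Sigma)=\sup_{v\in B^4}\Area(F_v(\Sigma))$.

\begin{thm}\label{confvol}
Every $C^1$-immersed M\"obius band $\Sigma$ spanning $C$ satisfies $\V_c(\Sigma)\ge m_0$. If equality holds, then $\Sigma=F_v(\Gamma)$ for some $\Gamma\in\M^*$ and $v\in D$.
\end{thm}

A converse to the last sentence is also stated in \cite{BK}. We prove that converse only for the supremum over $v\in D$ (Theorem \ref{restricted}). Theorems \ref{main} and \ref{willmore} do not depend on it.

\subsection{Connections with earlier work}
The proof in \cite{BK} is modelled on Marques and Neves' solution of the Willmore conjecture \cite{MN}. It applies min-max theory to the family $\{F_v(\Sigma)\}_{v\in D}$, whose boundary values record the Euler number. We keep this family. We also keep the perturbation that bounds the index, which \cite{BK} adapts from \cite{MNrig}.

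The min-max theorem used in \cite{BK}, and its equality case, are deferred there to a forthcoming paper extending the harmonic replacement method of Colding--Minicozzi \cite{CM}, Zhou \cite{Zhou} and Lin--Sun--Zhou \cite{LSZ}. Here both are proved in full, without that method. We also do not need the flat chains, varifolds, White's compactness theorem or Banchoff's triple point theorem that enter \cite{BK}, and we quote no result from that paper.

Several ingredients are borrowed from elsewhere. Section \ref{general} follows Li and Yau \cite{LY}, and the use of a center of mass goes back to Hersch \cite{Hersch}. Adding a tangent field to a sphere-valued map and then projecting is the step in Alouges' numerical scheme for harmonic maps \cite{Alouges}. Comparing area with the energy of an almost conformal metric is classical, and is used in \cite{CM,Zhou}. Lemma \ref{iso} is a crude parametrized relative of the Michael--Simon inequality \cite{MS}; see \cite{LWZ} for a sharp form of that inequality, also proved with double integrals. We apply it in the manner of Brezis--Lieb \cite{BL} and Lions \cite{Lions}, and we remove bubbles one at a time as in \cite{BC,Struwe}.

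\subsection{Sketch}
If $X$ is tangent to $\Sph^3$ along a map $u$, then $|u+X|\ge1$. Projecting $u+X$ back to $\Sph^3$ therefore does not increase its energy, and the energy of $u+X$ is a \emph{convex} function of $X$. So variations that lower the individual members of a family can be averaged by a partition of unity. It follows at once that a nearly optimal family contains a map that is almost conformal and almost harmonic.

Such maps are almost harmonic only in a weak sense, with an error small in the dual of $L^\infty\cap H^1$. This is enough, because area in the plane is bounded by a constant times $\|\Delta u\|_{L^1}^2$. For our maps $\|\Delta u\|_{L^1}$ is essentially twice the energy, and the energy is essentially the area. Hence a small amount of energy cannot concentrate. The resulting compactness theorem is used three times: to show that the width exceeds $2\pi$, to realize the width, and to show that $m_0$ is attained.

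Section \ref{general} contains area bounds and Section \ref{family} the conformal family. The min-max theorem is proved in Section \ref{minmax}. Theorem \ref{main} follows in Section \ref{least}, and Theorems \ref{willmore} and \ref{confvol} in Section \ref{applications}. Section \ref{compactness} proves the compactness theorem, using only Section \ref{general}. Section \ref{problems} lists two questions.

\subsection{Notation}
Put $P=\{w=0\}\subset\R^4$, $R(z,w)=(z,-w)$ and $\Pi(x)=x/|x|$. The symbol $\lesssim$ hides an absolute constant. For a $4\times2$ matrix $A$ with columns $A_1,A_2$, set
\[
J(A)=|A_1\wedge A_2|,\qquad q(A)=\tfrac12|A|^2-J(A)\ge0 .
\]
Thus $q(A)=0$ exactly when $A$ is conformal. For an $\R^4$-valued map $u$ on a surface $S$ with metric $g$,
\[
\Area(u)=\int J(\nabla u),\qquad E(u)=E_g(u)=\frac12\int|\nabla u|^2\ge\Area(u).
\]

A Lipschitz map $u:S\to\Sph^3$ is \emph{admissible} if $u(\partial S)\subset C$. Its \emph{degree} is that of $u|_{\partial S}$, and is zero if $S$ is closed. A \emph{variation field} is a smooth map $Y:S\to\R^4$ with $Y(\partial S)\subset P$.

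A \emph{minimal map} is a smooth admissible map that is harmonic and weakly conformal. The non-constant ones are the branched minimal immersions. Along $\partial S$, conformality forces the normal derivative of a minimal map to be orthogonal to $P$. Hence reflection by $R$ extends it to a minimal map of the double of $S$.

We use the following classical facts.
\begin{itemize}
\item[(F1)] A weakly harmonic $H^1$ map from a surface to $\Sph^3$ is smooth \cite{Helein}. A harmonic map $\R^2\to\Sph^3$ of finite energy extends smoothly to $\Sph^2$ \cite{SU}.
\item[(F2)] A non-constant minimal map $\Sph^2\to\Sph^3$ is a holomorphic or antiholomorphic branched cover of a great sphere \cite{Almgren}.
\item[(F3)] Every smooth metric on $M$ is conformal to one of the flat bands $M_T=([-T,T]\times\R)/\{(t,\theta)\sim(-t,\theta+\pi)\}$, $T>0$.
\item[(F4)] An embedded M\"obius band with boundary $C$ has Euler number $\pm2$. This is Massey's theorem \cite{Massey} that an embedded $\RP^2$ in $\Sph^4$ has normal Euler number $\pm2$, applied to the band pushed into one half of $\Sph^4$ and capped by a disk in the other.
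\end{itemize}

\section{Surfaces bounded by a great circle}\label{general}

Let $u$ be an admissible $C^1$ immersion or a non-constant minimal map. At each point $p$ of the domain, $u-u(p)$ vanishes to some order $m\ge1$, and $m=1$ except at branch points. The \emph{density} $\Theta(x)$ is the sum of the orders of the preimages of $x$, with boundary preimages given weight $\frac12$. On blowing up at $x$, a preimage of order $m$ produces $m$ planes or $m$ half-planes. So Fatou's lemma gives
\begin{equation}\label{density}
\liminf_{r\to1^-}\Area(F_{rx}\circ u)\ge4\pi\Theta(x).
\end{equation}
We write $\eta$ for the inner unit conormal, which is orthogonal to $P$, and $v^\perp$ for the component of $v$ normal to the surface in $\Sph^3$.

\begin{lemma}\label{identity}
Let $u:S\to\Sph^3$ be an admissible $C^2$ immersion or a non-constant minimal map. For $v\in B^4$,
\begin{equation}\label{ly}
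\Area(F_v\circ u)+\int_S\Big|\frac{\mathbf H}{2}-\frac{2v^\perp}{|u-v|^2}\Big|^2dA
=\W(u)+\int_{\partial S}\frac{2\langle\eta,v\rangle}{|u-v|^2}\,ds .
\end{equation}
The boundary integral vanishes if $v\in D$. It is at most $2\pi$ if $u$ maps $\partial S$ diffeomorphically onto $C$.
\end{lemma}

\begin{proof}
On $\Sph^3$ the function $\ell=\log\lambda_v$ satisfies
\[
\nabla\ell=\frac{2(v-\langle x,v\rangle x)}{|x-v|^2},\qquad
\nabla^2\ell=d\ell\otimes d\ell+\tfrac12\big(1-\lambda_v^2-|\nabla\ell|^2\big)g_{\Sph^3}.
\]
Its Laplacian along the surface is therefore
\[
\Delta\ell=1-\lambda_v^2-|\nabla^\perp\ell|^2+\langle\mathbf H,\nabla^\perp\ell\rangle
=1+\tfrac14|\mathbf H|^2-\lambda_v^2-\big|\tfrac12\mathbf H-\nabla^\perp\ell\big|^2 .
\]
Integration gives \eqref{ly}. Write $v=(v',v'')\in\mathbb{C}^2$. Then $|\langle\eta,v\rangle|\le|v''|$, and
\[
\int_C\frac{2|v''|}{|x-v|^2}\,ds=\frac{4\pi|v''|}{\sqrt{(1+|v|^2)^2-4|v'|^2}}\le2\pi ,
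\]
because $(1+|v|^2)^2\ge4|v'|^2+4|v''|^2$.
\end{proof}

By the conformal transformation law for $\mathbf H$, the left side of \eqref{ly} is $\int(1+\frac14|\mathbf H|^2)$ for $F_v\circ u$. In particular
\begin{equation}\label{invariance}
\Area(F_v\circ u)\le\W(F_v\circ u)=\W(u)\qquad\text{for }v\in D .
\end{equation}

\begin{lemma}\label{bounds}
Let $u:M\to\Sph^3$ be admissible.
\begin{enumerate}
\item If $u$ has odd degree, then $\Area(u)\ge2\pi$.
\item If $u$ is a non-constant minimal map, then $\Area(u)\ge4\pi$.
\item Suppose $u$ has odd degree and is a minimal map with $\Area(u)<6\pi$, a $C^2$ immersion with $\W(u)<6\pi$, or a $C^1$ immersion with $\V_c(u)<6\pi$. Then $u$ is an embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compose $u$ with the $1$-Lipschitz map $(z,w)\mapsto(z,|w|)$ onto a hemisphere of $\Sph^2$. The composition has odd degree on the boundary, so it is surjective.

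(2) The double of $u$ is a minimal map of a Klein bottle. If its area were below $8\pi$, then \eqref{density} and \eqref{ly} would give $\Theta<2$ everywhere. It would thus embed the Klein bottle in $\Sph^3$, which is impossible.

(3) For $x\in C$ we have $\Theta(x)<\frac32$, by \eqref{density} and, in the first two cases, \eqref{ly}. The orders of the boundary preimages of $x$ add up to an odd number, since the degree is odd. Hence $x$ has just one preimage, an unbranched boundary point, and $u|_{\partial M}$ is a diffeomorphism onto $C$. For $x\notin C$ the same two formulas now give $4\pi\Theta(x)<8\pi$. So $u$ is an injective immersion.
\end{proof}

\begin{lemma}\label{bubbles}
Let $\omega$ be a minimal map of a sphere, a projective plane or a closed disk. Then $\Area(\omega)=2\pi k$ for an integer $k\equiv\deg\omega\pmod 2$. If $k=1$, then $\omega$ covers once a hemisphere bounded by $C$.
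\end{lemma}

\begin{proof}
For the sphere this is (F2). A minimal map of $\RP^2$ is constant, since a branched cover as in (F2) cannot be invariant under an orientation-reversing involution. For a non-constant map of the disk, apply (F2) to its double. The image sphere contains an arc of $C$, and hence all of $C$. If $\omega$ covers the two hemispheres $k_+$ and $k_-$ times, then $k=k_++k_-$ and $\deg\omega=\pm(k_+-k_-)$.
\end{proof}

\section{Conformal family}\label{family}

For a map $u=(z,w)$ into $\Sph^3$, define the center of mass
\[
\beta(u)=\int w\,dA_u\in\mathbb{C}.
\]
Each hemisphere bounded by $C$ has $|\beta|=\pi$.

Let $u:M\to\Sph^3$ be a $C^1$ immersion spanning $C$, with density $\frac12$ along $C$. Its conormal is a continuous map $\eta$ from $C$ to the unit circle of the $w$-plane. The degree of $\eta$ is the \emph{Euler number} $e(u)$. Following \cite{BK}, we consider the family $F_v\circ u$, $v\in D$.

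\begin{prop}\label{limits}
As $v\in D$ tends to $x\in C$, we have $\Area(F_v\circ u)\to2\pi$ and $\beta(F_v\circ u)\to\pi\eta(x)$.
\end{prop}

\begin{proof}
Since $F_v$ multiplies $w$ by $\lambda_v$, the two quantities are $\int\lambda_v^2\,dA$ and $\int\lambda_v^3w\,dA$. Write $v=(1-\varepsilon)x_v$ with $x_v\in C$, so that
\[
\lambda_v(y)=\frac{2\varepsilon-\varepsilon^2}{\varepsilon^2+(1-\varepsilon)|y-x_v|^2}.
\]
This tends to zero uniformly away from $x$. Near $x$ the surface is a single $C^1$ half-disk. Magnified by $1/\varepsilon$ about $x_v$, it converges to the half-plane $\{a\tau+b\eta(x):b\ge0\}$, where $\tau$ is a unit tangent to $C$ at $x$. By dominated convergence the limits are
\[
\int_{b>0}\frac{4\,da\,db}{(1+a^2+b^2)^2}=2\pi,\qquad
\eta(x)\int_{b>0}\frac{8b\,da\,db}{(1+a^2+b^2)^3}=\pi\eta(x).\qedhere
\]
\end{proof}

Let $\cS$ be the space of $C^1$ maps $M\to\Sph^3$ spanning $C$, with the $C^1$ topology.

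\begin{defn}
A \emph{$\delta$-sweepout} is a continuous family $\{u_v\}_{v\in K}$ in $\cS$, where $K$ is a closed disk, with the following properties. For $v\in\partial K$ we have $\Area(u_v)<2\pi+\delta$ and $\beta(u_v)\ne0$, and the loop $\beta(u_v)$, $v\in\partial K$, has non-zero winding number about $0$.
\end{defn}

This is an open condition on the boundary values. Every $\delta$-sweepout contains a map with $\beta=0$. By Proposition \ref{limits}, if $e(u)\ne0$ and $\delta>0$, then $\{F_v\circ u\}_{v\in D,\,|v|\le r}$ is a $\delta$-sweepout for $r$ close to $1$.

\section{Min-max theorem}\label{minmax}

\begin{defn}
A sequence of admissible maps $u_n:S_n\to\Sph^3$, on compact surfaces with conformal structures, is \emph{almost minimal} if the energies are bounded and
\begin{itemize}
\item[(a)] $E(u_n)-\Area(u_n)\to0$;
\item[(b)] there are $\varepsilon_n\to0$ such that, for every variation field $Y$,
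\[
\Big|\int\nabla u_n\cdot\nabla Y-|\nabla u_n|^2\langle u_n,Y\rangle\Big|\le\varepsilon_n\big(\|Y\|_\infty+\|\nabla Y\|_2\big).
\]
\end{itemize}
\end{defn}

Both conditions are conformally invariant. The next result is proved in Section \ref{compactness}.

\begin{thm}[Compactness]\label{cpt}
Let $u_n$ be an almost minimal sequence on M\"obius bands, of odd degree, with $\Area(u_n)\to\Lambda<6\pi$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item $\Lambda=2\pi$ and $|\beta(u_n)|\to\pi$.
\item $\Lambda\ge4\pi$ and, after reparametrization, $u_n$ converges in $H^1$ to an embedded element of $\M$ of area $\Lambda$.
\end{enumerate}
\end{thm}

\begin{thm}[Min-max]\label{mm}
There is $\delta>0$ such that every $\delta$-sweepout satisfies $\max_v\Area(u_v)\ge m_0$. If equality holds, then some $u_v$ has area $m_0$ and its image contains an embedded element of $\M^*$.
\end{thm}

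\subsection{Linear variations}
For $u\in\cS$ and a variation field $Y$, put
\[
u^Y=u+Y-\langle u,Y\rangle u .
\]
Then $|u^Y|\ge1$ and $u^Y(\partial M)\subset P$. The homotopy $\Pi(u^{tY})$ shows that $\Pi(u^Y)\in\cS$. Since $|d\Pi|\le1$ outside the unit ball, every metric $g$ satisfies
\begin{equation}\label{project}
\Area(\Pi(u^Y))\le E_g(u^Y).
\end{equation}
Moreover $u^Y$ is affine in $Y$, so $Y\mapsto E_g(u^Y)$ is convex.

Given a compact continuous family $u_v$ in $\cS$ and $\varepsilon>0$, there is a continuous family of smooth metrics $g_v$ with
\begin{equation}\label{metrics}
E_{g_v}(u_v)\le\Area(u_v)+\varepsilon .
\end{equation}
Indeed, fix a metric $g_0$ and approximate $u_v^*g_{\Sph^3}+\sigma g_0$ uniformly by smooth metrics $g_v\ge u_v^*g_{\Sph^3}$. Then $E_{g_v}(u_v)$ is at most the area of $(M,g_v)$, which tends to $\Area(u_v)$ uniformly as $\sigma\to0$.

\begin{lemma}\label{tight}
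Let $u_n\in\cS$ and let $g_n$ be smooth metrics. Suppose $\Area(u_n)$ and $E_{g_n}(u_n)$ both tend to $c$, and that $E_{g_n}(u_n^Y)\ge c$ for all $n$ and $Y$. Then $u_n$ is almost minimal.
\end{lemma}

\begin{proof}
Condition (a) is clear. Put $X=Y-\langle u_n,Y\rangle u_n$. The quadratic polynomial $t\mapsto E(u_n+tX)-c$ is non-negative, so
\[
\Big|\int\nabla u_n\cdot\nabla X\Big|\le\sqrt{2(E(u_n)-c)}\;\|\nabla X\|_2 .
\]
Now (b) follows, because $\nabla u_n\cdot\nabla X=\nabla u_n\cdot\nabla Y-|\nabla u_n|^2\langle u_n,Y\rangle$ and $|\nabla X|\le|\nabla Y|+2|Y||\nabla u_n|$.
\end{proof}

\subsection{Proof of Theorem \ref{mm}}
We first find $\delta>0$ such that
\begin{equation}\label{gap}
u\in\cS,\quad\beta(u)=0\quad\Longrightarrow\quad\Area(u)\ge2\pi+\delta .
\end{equation}
If there is none, then by Lemma \ref{bounds}(1) there are $u_n\in\cS$ with $\beta(u_n)=0$ and $\Area(u_n)\to2\pi$. Choose metrics with $E_{g_n}(u_n)\to2\pi$. By \eqref{project} and Lemma \ref{bounds}(1), $E_{g_n}(u_n^Y)\ge2\pi$ for all $Y$. So $u_n$ is almost minimal, and Theorem \ref{cpt} gives $|\beta(u_n)|\to\pi$ along a subsequence. This is a contradiction.

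Now take a $\delta$-sweepout, with maximal area $L$. Since $m_0<6\pi$ by \eqref{lawson}, we may assume $L<6\pi$. Define the \emph{width} $c\le L$ to be the infimum of the maximal area over all continuous families in $\cS$ with the same values on $\partial K$. Each such family contains a zero of $\beta$, so \eqref{gap} gives
\[
c\ge2\pi+\delta>\max_{\partial K}\Area(u_v).
\]
Let $0<\varepsilon<c-\max_{\partial K}\Area(u_v)$. Choose a competing family $u_v$ with maximal area at most $c+\varepsilon$, and metrics $g_v$ as in \eqref{metrics}. We claim that for some $v\in K$,
\begin{equation}\label{good}
E_{g_v}(u_v^Y)\ge c\quad\text{for every variation field }Y .
\end{equation}

Suppose not. By continuity, $K$ is covered by finitely many open sets $U_i$, each with a field $Y_i$ such that $E_{g_v}(u_v^{Y_i})<c$ for all $v\in U_i$. The zero field has this property near $\partial K$, so we may take $Y_i=0$ whenever $U_i$ meets $\partial K$. Put $Y_v=\sum\rho_i(v)Y_i$ for a subordinate partition of unity $\rho_i$. By \eqref{project} and convexity,
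\[
\Area\big(\Pi(u_v^{Y_v})\big)\le\sum_i\rho_i(v)E_{g_v}(u_v^{Y_i})<c\qquad\text{for all }v\in K .
\]
The family $\Pi(u_v^{Y_v})$ is a competitor, so this contradicts the definition of $c$. The claim is proved.

Taking $Y=0$ in \eqref{good} gives
\[
c\le E_{g_v}(u_v)\le\Area(u_v)+\varepsilon\le c+2\varepsilon .
\]
Letting $\varepsilon\to0$, we obtain from Lemma \ref{tight} an almost minimal sequence with areas tending to $c\in(2\pi,6\pi)$. By Theorem \ref{cpt} it subconverges to an embedded $\Gamma\in\M$ of area $c$. Hence $m_0\le c\le L$.

If $L=m_0$, then $c=L$, and we may use the given sweepout for every $\varepsilon$. The sequence is then of the form $u_{v_n}$, and we may assume $v_n\to v$. Thus $\Area(u_v)=m_0$. After reparametrization a subsequence converges almost everywhere to a parametrization of $\Gamma$, so $\Gamma\subset u_v(M)$.\qed

\medskip
From now on $\delta$ is the constant in Theorem \ref{mm}.

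\section{Least area minimal M\"obius bands}\label{least}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{bounds}(2) and \eqref{lawson}, $4\pi\le m_0<6\pi$. An area-minimizing sequence in $\M$ satisfies (a) and (b) with no error, since the normal derivative along $\partial M$ is orthogonal to $P$. So Theorem \ref{cpt} shows that $\M^*$ is non-empty. Any $\Gamma\in\M^*$ is embedded by Lemma \ref{bounds}(3), and has Euler number $\pm2$ by (F4).

It remains to compute the index. By \eqref{ly},
\begin{equation}\label{drop}
\Area(F_v(\Gamma))=m_0-4\int_\Gamma\frac{|v^\perp|^2}{|x-v|^4}\,dA\qquad(v\in D).
\end{equation}
If $v^\perp\equiv0$ for some $v\ne0$, then this area equals $m_0$ along the whole radius through $v$, contrary to Proposition \ref{limits}. So the normal fields $v^\perp$, $v\in P$, form a two-dimensional space, and the area in \eqref{drop} is less than $m_0$ for $v\ne0$.

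These fields vanish on $C$. They satisfy $\mathcal{L}v^\perp=2v^\perp$ for the Jacobi operator $\mathcal{L}=\Delta^\perp+|A|^2+2$ \cite{Simons}. The second variation $Q(f)=-\int\langle f,\mathcal{L}f\rangle$ therefore has index at least $2$.

Suppose the index is at least $3$. Then there is a further Dirichlet eigensection $f$ such that $Q$ is negative definite on the three-dimensional space spanned by $f$ and the $v^\perp$. Put
\[
\Gamma^t=\{\Pi(x+tf(x)):x\in\Gamma\},\qquad a(v,t)=\Area(F_v(\Gamma^t)).
\]
All these surfaces have boundary $C$, and $F_v(x)=x+2(\langle x,v\rangle x-v)+O(|v|^2)$. Hence $(0,0)$ is a critical point of $a$ with negative definite Hessian $Q(tf-2v^\perp)$, and $a<m_0$ on a punctured neighborhood of it.

Choose $r<1$ such that $\{F_v(\Gamma)\}_{|v|\le r}$ is a $\delta$-sweepout. Since $a(v,0)<m_0$ for $v\ne0$, compactness gives $\max_{|v|\le r}a(v,t)<m_0$ for small $t\ne0$. But $\{F_v(\Gamma^t)\}_{|v|\le r}$ is still a $\delta$-sweepout for small $t$. This contradicts Theorem \ref{mm}.
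\end{proof}

\section{Conformal area and Willmore energy}\label{applications}

Put $\V_c^C(u)=\sup_{v\in D}\Area(F_v\circ u)$.

\begin{thm}\label{restricted}
Let $u:M\to\Sph^3$ be a $C^1$ immersion spanning $C$, with density $\frac12$ along $C$ and $e(u)\ne0$. Then $\V_c^C(u)\ge m_0$. Equality holds if and only if $u$ is an embedding onto $F_v(\Gamma)$ for some $\Gamma\in\M^*$ and $v\in D$.
\end{thm}

\begin{proof}
The inequality is Theorem \ref{mm} applied to $\{F_v\circ u\}_{|v|\le r}$ with $r$ close to $1$. In case of equality, some $F_v\circ u$ has area $m_0$ and its image contains some $\Gamma\in\M^*$. The preimage of $\Sph^3\setminus\Gamma$ is then an open set of zero area, so it is empty. Thus $F_v\circ u$ is a covering of $\Gamma$, with one sheet because the areas agree. Hence $u$ is an embedding onto $F_{-v}(\Gamma)$. Conversely, $\V_c^C(F_v(\Gamma))\le\W(\Gamma)=m_0$ by \eqref{invariance}.
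\end{proof}

\begin{proof}[Proof of Theorems \ref{willmore} and \ref{confvol}]
Since $m_0<6\pi$, we may assume that $\W(\Sigma)$, respectively $\V_c(\Sigma)$, is less than $6\pi$. Then $\Sigma$ is embedded by Lemma \ref{bounds}(3), and $e(\Sigma)=\pm2$ by (F4). Both $\W(\Sigma)$ and $\V_c(\Sigma)$ are at least $\V_c^C(\Sigma)$. So Theorem \ref{restricted} gives the inequalities, and shows that equality forces $\Sigma=F_v(\Gamma)$. Finally $\W(F_v(\Gamma))=m_0$ by \eqref{invariance}.
\end{proof}

\section{Compactness}\label{compactness}

\subsection{Small energy}
\begin{lemma}\label{iso}
There is a constant $\kappa$ with the following property. Suppose $h\in H^1(\R^2;\R^4)$ has compact support and
\[
\Big|\int\nabla h\cdot\nabla Y\Big|\le a\|Y\|_\infty+b\|\nabla Y\|_2\qquad\text{for all }Y\in C_c^\infty(\R^2;\R^4).
\]
Then $\Area(h)\le\kappa a^2+\kappa b(\|\nabla h\|_2+b)$.
\end{lemma}

\begin{proof}
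By the Hahn--Banach theorem there are an $\R^4$-valued measure $\mu$ of mass at most $a$ and a field $Z$ with $\|Z\|_2\le b$ such that
\[
\int\nabla h\cdot\nabla Y=\int Y\cdot d\mu+\int Z\cdot\nabla Y .
\]
Projecting $Z$ onto the $L^2$ closure of the gradients, we may take it to be curl-free. Then $G=\nabla h-Z$ is curl-free and $\operatorname{div}G=-\mu$. It follows that its rows are
\[
G^i=-N*\mu^i,\qquad N(x)=\frac{x}{2\pi|x|^2},
\]
since the difference of the two sides is harmonic and lies in $L^1+L^2+L^3$.

The main point is that, by invariance under similarities,
\[
\int_{\R^2}|N(x-y)\wedge N(x-y')|\,dx=\frac1{4\pi^2}\int_{\R^2}\frac{|x_2|\,dx}{|x|^2\,|x-(1,0)|^2}<\infty
\]
for all $y\ne y'$. For $y=y'$ the integrand vanishes. Integrating against $d|\mu|(y)\,d|\mu|(y')$ gives $\int|G^i\wedge G^j|\lesssim a^2$, and so $\int J(G)\lesssim a^2$. To finish, use $J(\nabla h)-J(G)\lesssim|Z|(|\nabla h|+|Z|)$.
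\end{proof}

Set $\delta_0=1/(64\kappa)$.

\begin{lemma}\label{small}
Let $u_n$ be Lipschitz maps from a planar disk $B$ to $\Sph^3$ with $E(u_n)\le2\delta_0$. Suppose they satisfy (a), and satisfy (b) for $Y\in C_c^\infty(B)$. Then a subsequence converges in $H^1_{\mathrm{loc}}(B)$ to a smooth, weakly conformal harmonic map.

The same holds, up to the flat side, on a half-disk whose flat side is mapped to $C$, provided $E(u_n)\le\delta_0$ and (b) holds for variation fields vanishing near the curved side.
\end{lemma}

\begin{proof}
The second statement follows from the first by reflection. Indeed, let $\sigma$ be the reflection of $B$ in the flat side. Testing the reflected map against $Y$ is the same as testing $u_n$ against the variation field $Y+R\circ Y\circ\sigma$.

Pass to a subsequence such that $u_n\to u$ weakly in $H^1$, in $L^2$ and almost everywhere. Put $d_n=u_n-u$. We may assume that $|\nabla d_n|^2dx$ converges to a measure $\nu$ on $B$, and then $\nu(B)\le4\delta_0$. We show that $\nu=0$.

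Since $W_0^{1,3}(B)$ embeds compactly in $C^0$, condition (b) makes $\Delta u_n$ precompact in $W^{-1,3/2}(B)$. Interior elliptic estimates give $\nabla d_n\to0$ in $L^{3/2}_{\mathrm{loc}}$. As $|\nabla d_n|$ is bounded in $L^2$, it tends to zero in $L^1(B)$ and weakly in $L^2(B)$. Hence
\begin{equation}\label{cross}
\int_B|\nabla u|\,|\nabla d_n|\to0 .
\end{equation}

This has two consequences. First, $q$ is locally Lipschitz and homogeneous of degree two, so $|q(A+A')-q(A)-q(A')|\lesssim|A||A'|$. Thus (a) and \eqref{cross} give
\begin{equation}\label{conformal}
q(\nabla u)=0,\qquad\int_Bq(\nabla d_n)\to0 .
\end{equation}
Second,
\[
\big||\nabla u_n|^2u_n-|\nabla u|^2u\big|\le|\nabla d_n|^2+2|\nabla u||\nabla d_n|+|\nabla u|^2|d_n|,
\]
and the last two terms tend to zero in $L^1$. Passing to the limit in (b) therefore gives
\begin{equation}\label{limiteq}
\Big|\int\nabla u\cdot\nabla Y-|\nabla u|^2\langle u,Y\rangle\Big|\le\int|Y|\,d\nu .
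\end{equation}
Subtracting this from (b), we find that, uniformly in $Y$,
\[
\Big|\int\nabla d_n\cdot\nabla Y\Big|\le\int|Y||\nabla d_n|^2+\int|Y|\,d\nu+o(1)\big(\|Y\|_\infty+\|\nabla Y\|_2\big).
\]

Fix $\zeta\in C_c^\infty(B)$ with $\zeta\ge0$, and apply the last inequality to $\zeta Y$. The terms involving $\nabla\zeta$ are negligible, because $d_n\to0$ in $L^2$ and $\nabla d_n\to0$ in $L^1$. So $h=\zeta d_n$ satisfies the hypothesis of Lemma \ref{iso} with $a=2\int\zeta\,d\nu+o(1)$ and $b=o(1)$. By \eqref{conformal}, that lemma and the Cauchy--Schwarz inequality,
\[
\frac12\int\zeta^2d\nu=\lim_{n\to\infty}\Area(\zeta d_n)\le4\kappa\Big(\int\zeta\,d\nu\Big)^2\le16\kappa\delta_0\int\zeta^2d\nu=\frac14\int\zeta^2d\nu .
\]
Hence $\nu=0$, and the convergence is locally strong. By \eqref{conformal} and \eqref{limiteq}, $u$ is weakly conformal and weakly harmonic. It is smooth by (F1).
\end{proof}

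\subsection{Cutting necks}
A \emph{neck} in $S$ is a conformally embedded copy of $[0,3]\times\Sph^1$ in the interior of $S$, or of $[0,3]\times[0,\pi]$ meeting $\partial S$ in $[0,3]\times\{0,\pi\}$. To \emph{cut} the neck, cut $S$ along a curve $\{t=\mathrm{const}\}$, where $t$ is the first coordinate, and attach a half-infinite cylinder or strip to each of the two new edges. Adding the two points at infinity gives a compact surface $S'$ with a conformal structure. It may be disconnected.

\begin{lemma}\label{cut}
Let $u_n$ be almost minimal, and suppose its energy on a neck in $S_n$ tends to zero. Then the neck can be cut so that $u_n$ extends to an almost minimal sequence $u_n'$ on $S_n'$ whose energy on the attached pieces tends to zero. For large $n$, the sum of the degrees of $u_n'$ on the components has the same parity as that of $u_n$.
\end{lemma}

\begin{proof}
Choose $t_n\in[1,2]$ such that $\gamma_n=u_n(t_n,\cdot)$ satisfies $\int|\gamma_n'|^2\to0$, and cut there. Put $p_n=\gamma_n(0)$. On each attached piece, with axial coordinate $s\ge0$, set
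\[
u_n'=\Pi\big((1-s)\gamma_n+sp_n\big)\quad\text{for }s\le1,\qquad u_n'=p_n\quad\text{for }s\ge1 .
\]
This map is admissible, and its energy on the attached pieces tends to zero. So (a) persists.

For (b), choose a smooth cutoff $\zeta_n$ on $S_n'$ with $\|\nabla\zeta_n\|_2\lesssim1$ that vanishes near the attached pieces and equals $1$ on the part of $S_n$ outside the neck. Split $Y=\zeta_nY+(1-\zeta_n)Y$. The first term is a variation field on $S_n$. The second is supported where the energy of $u_n'$ tends to zero. Both therefore contribute $o(1)(\|Y\|_\infty+\|\nabla Y\|_2)$.

Finally, any new boundary arcs are mapped close to $p_n$. Counting the boundary preimages of a generic point of $C$ far from $p_n$ gives the statement about degrees.
\end{proof}

\subsection{Proof of Theorem \ref{cpt}}
We pass to subsequences freely.

\emph{Step 1: fixing the domain.} By (F3) the domains are bands $M_{T_n}$. If $T_n\to T\in(0,\infty)$, identify them with $M_T$ by rescaling $t$. This changes the metrics by a factor $1+o(1)$, which preserves (a) and (b).

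If $T_n\to0$ or $T_n\to\infty$, then $M_{T_n}$ contains more and more disjoint necks, so we can choose one whose energy tends to zero. Cutting it leaves a disk in the first case, and a disk and a projective plane in the second. These surfaces have unique conformal structures. In all cases we now have almost minimal sequences on one or two fixed surfaces.

\emph{Step 2: removing bubbles.} Let $u_n$ be almost minimal on a fixed surface $S$, and choose a metric in the conformal class. Let $r_n$ be the largest $r\le1$ such that every ball of radius $r$ carries energy at most $\delta_0$. If $r_n$ does not tend to zero, then by Lemma \ref{small} a subsequence converges in $H^1(S)$ to a minimal map.

Otherwise some ball $B(x_n,r_n)$ carries energy exactly $\delta_0$. Take a conformal chart around $\lim x_n$ and magnify it by $1/r_n$. We magnify about $x_n$, or about a nearest boundary point if $\operatorname{dist}(x_n,\partial S)/r_n$ is bounded. The domains converge to a plane or a half-plane, and Lemma \ref{small} applies near every point. So the magnified maps converge in $H^1_{\mathrm{loc}}$ to a map $\omega$ with $\delta_0\le E(\omega)<\infty$. By (F1), after reflection in the second case, $\omega$ is a minimal map of a sphere or a disk.

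In the magnified coordinates, let $\rho_n\to\infty$ so slowly that the region $\{|x|\le e^3\rho_n\}$ lies in the chart, misses $\partial S$ in the first case, and satisfies
\[
\int_{|x|\le e^3\rho_n}|\nabla u_n-\nabla\omega|^2\to0 .
\]
Then $\{\rho_n\le|x|\le e^3\rho_n\}$ is a neck whose energy tends to zero. Cut it by Lemma \ref{cut}. The inner component is a sphere or a disk, on which the new maps converge to $\omega$ in $H^1$. The outer component is conformally $S$ again, because attaching the cylinder or strip just refills a round disk or half-disk in the chart. It carries an almost minimal sequence whose limiting energy is smaller by $E(\omega)\ge\delta_0$. We repeat the argument on that sequence, and the process stops after finitely many steps.

\emph{Step 3: counting.} We have obtained finitely many sequences, which converge in $H^1$ to minimal maps $\omega_j$. At most one is defined on a M\"obius band, and the others on spheres, projective planes and disks.

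Area, $\beta$ and degree are continuous under $H^1$ convergence of admissible maps. For the degree this follows from
\[
2\pi\deg u=\int_Sd\big(\chi\operatorname{Im}(\bar z\,dz)\big),
\]
where $\chi$ is a cutoff supported in an oriented collar of $\partial S$ and equal to $1$ on $\partial S$. Together with Lemma \ref{cut}, this gives
\[
\sum_j\Area(\omega_j)=\Lambda,\qquad\sum_j\beta(\omega_j)=\lim_{n\to\infty}\beta(u_n),\qquad\sum_j\deg\omega_j\ \text{ is odd}.
\]

Suppose some $\omega_j$ is a non-constant map of a M\"obius band. Its area is at least $4\pi$ by Lemma \ref{bounds}(2). The others then have area less than $2\pi$, so they are constant by Lemma \ref{bubbles}. Since the bubbles of Step 2 are not constant, no cut was made, and $u_n\to\omega_j$ in $H^1$. The limit has odd degree and area $\Lambda<6\pi$, so it is an embedding by Lemma \ref{bounds}(3). In particular it spans $C$. This is alternative (2).

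Otherwise Lemma \ref{bubbles} shows that $\Lambda/2\pi$ is an odd integer, so $\Lambda=2\pi$. Then exactly one $\omega_j$ is non-constant, and it covers a hemisphere once. Hence $|\beta(u_n)|\to\pi$. This is alternative (1).\qed

\section{Problems}\label{problems}

The argument does not identify $m_0$. Bernstein and Ketover conjecture that the answer to the next question is yes, and give partial results in \cite{BKindex}.

\begin{question}
Is every element of $\M^*$ congruent to Lawson's band?
\end{question}

The averaging argument in Section \ref{minmax} and Lemmas \ref{iso}--\ref{cut} make no use of the topology of $M$.

\begin{question}
Do they give an equally short proof of a min-max theorem for non-orientable surfaces of higher genus spanning $C$, as asked for in \cite{BK}?
\end{question}

\begin{thebibliography}{99}
\bibitem{Almgren} F.~J. Almgren, \emph{Some interior regularity theorems for minimal surfaces and an extension of Bernstein's theorem}, Ann. of Math. 84 (1966), 277--292.
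\bibitem{Alouges} F. Alouges, \emph{A new algorithm for computing liquid crystal stable configurations: the harmonic mapping case}, SIAM J. Numer. Anal. 34 (1997), 1708--1726.
\bibitem{BK} J. Bernstein and D. Ketover, \emph{On the Willmore energy of M\"obius bands}, arXiv:2609.26745.
\bibitem{BKindex} J. Bernstein and D. Ketover, \emph{Minimal equatorial fillings of low index}, arXiv:2610.00247.
\bibitem{BC} H. Brezis and J.-M. Coron, \emph{Convergence of solutions of $H$-systems or how to blow bubbles}, Arch. Rational Mech. Anal. 89 (1985), 21--56.
\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.
\bibitem{CM} T.~H. Colding and W.~P. Minicozzi II, \emph{Width and finite extinction time of Ricci flow}, Geom. Topol. 12 (2008), 2537--2586.
\bibitem{Helein} F. H\'elein, \emph{R\'egularit\'e des applications faiblement harmoniques entre une surface et une sph\`ere}, C. R. Acad. Sci. Paris 311 (1990), 519--524.
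\bibitem{Hersch} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris 270 (1970), 1645--1648.
\bibitem{Lawson} H.~B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. 92 (1970), 335--374.
\bibitem{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982), 269--291.
\bibitem{LWZ} Y. Li, Y. Wu and J. Zhou, \emph{The sharp isoperimetric inequality for minimal surfaces in arbitrary codimension}, arXiv:2612.22244.
\bibitem{LSZ} L. Lin, A. Sun and X. Zhou, \emph{Min-max minimal disks with free boundary in Riemannian manifolds}, Geom. Topol. 24 (2020), 471--532.
\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana 1 (1985), 145--201.
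\bibitem{MNrig} F.~C. Marques and A. Neves, \emph{Rigidity of min-max minimal spheres in three-manifolds}, Duke Math. J. 161 (2012), 2725--2752.
\bibitem{MN} F.~C. Marques and A. Neves, \emph{Min-max theory and the Willmore conjecture}, Ann. of Math. 179 (2014), 683--782.
\bibitem{Massey} W.~S. Massey, \emph{Proof of a conjecture of Whitney}, Pacific J. Math. 31 (1969), 143--156.
\bibitem{MS} J.~H. Michael and L.~M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973), 361--379.
\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. 113 (1981), 1--24.
\bibitem{Simons} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.
\bibitem{Struwe} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984), 511--517.
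\bibitem{Zhou} X. Zhou, \emph{On the existence of min-max minimal torus}, J. Geom. Anal. 20 (2010), 1026--1055.
\end{thebibliography}

\end{document}
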